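\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\neu}{\tilde\chi_1^0}
\newcommand{\sst}{\sigma_{SS3\ell}}
\newcommand{\ssf}{\sigma_{SS4\ell}}
\newcommand{\cR}{\mathcal R}

\begin{document}

\begin{center}
{\Large\bf Same-sign multileptons at the LHC: exact sum rules for\\[3pt]
lepton-number violating supersymmetry}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Same-sign trileptons (SS$3\ell$) and four-leptons (SS$4\ell$) have been proposed as a probe of the lepton-number violating decay of the lightest neutralino, through relations meant to be independent of the supersymmetric cascade. We show that those relations do depend on the cascade, and we derive ones that do not. If the cascade and the selection treat electrons and muons alike, the rates resolved in charge and flavour obey sum rules at every multiplicity. These hold for any cascade and after kinematic cuts, prompt backgrounds cancel in them, and we prove that the list is complete. One family is valid with all spin correlations. The others use the charge symmetry of a Majorana decay, and we bound the effect of its distortion on our main observables. For $\lambda'$-type couplings, the SS$3\ell$ and SS$4\ell$ rates are each fixed by mixed-sign rates, with no branching fraction as input. A single ratio, formed from events with at least three same-sign leptons, discriminates among $\lambda$-type, light-quark $\lambda'$-type and bilinear couplings. All results are analytical.
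\end{abstract}

\section{Introduction}

An excess of multilepton events at the Large Hadron Collider (LHC) would raise the question of which interaction produced it. In supersymmetry (SUSY) with broken R-parity~\cite{Barbier}, the answer lies in the decay of the lightest SUSY particle (LSP). The leptons from that decay, however, are mixed with leptons from a cascade about which little would be known. It is therefore valuable to have relations among event rates from which the cascade drops out.

Mukhopadhyaya and Mukhopadhyay pointed out that same-sign trileptons (SS$3\ell$) and four-leptons (SS$4\ell$) are almost background-free signals of lepton-number (L) violation~\cite{MM1}. In Ref.~\cite{MM2} they introduced the fractions
\begin{equation}
x=\sst/\sigma_{3\ell},\qquad y=\ssf/\sigma_{4\ell},
\end{equation}
where the denominators include all charge combinations. For a neutralino LSP they obtained
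\begin{equation}\label{old}
\begin{aligned}
x&\simeq0.12 &&(\lambda_{123}),\\
x&=\alpha^2/4+4y\,(1/\alpha-1) &&(\lambda'),\\
x&=3.529\,y+0.063 &&(\text{bilinear}).
\end{aligned}
\end{equation}
Here $\alpha$ is the LSP branching fraction into a charged lepton, and the last line assumes particular LSP branching fractions. These relations were put forward as independent of the cascade, and agreed approximately with simulations at a set of benchmark points.

The closest other study is that of Bomark, Choudhury, Lola and Osland~\cite{Bomark}. They identify the operator from simulated mass distributions, using same-sign subtraction, and from flavour counts interpreted as if the leptons all came from the LSPs. They also remark that the R-conserving chain should cancel in the difference of the electron and muon spectra. That remark, and the older technique of flavour subtraction~\cite{Hinchliffe}, are the starting point of our method. Electron--muon symmetry has also been used for background estimates~\cite{Bressler} and for dilepton null tests~\cite{Lester}. Decay distributions can test the Majorana nature of neutralinos in specified chains~\cite{Choi}, and recent work classifies R-parity violating signatures and their LHC coverage~\cite{ABC}. It has further become clear that R-conserving models can yield SS$3\ell$~\cite{RPC}, so the rate alone does not settle the interpretation. We know of no exact and complete set of cascade-independent relations for these channels.

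Here we provide such a set. We first show that eq.~(\ref{old}) omits the probabilities for the cascade to give different numbers of leptons. With these restored, the $\lambda'$ line becomes a two-dimensional region. We then weight each lepton by its flavour, and obtain sum rules which survive kinematic cuts. For example, a coupling $\lambda'_{1jk}$ to light quarks implies
\begin{equation}\label{headline}
\sst=2\left[\sigma(e^\pm\mu^\pm e^\mp)-\sigma(e^\pm e^\pm\mu^\mp)-\sigma(\mu^\pm\mu^\pm\mu^\mp)\right]
\end{equation}
for the class of cascades considered in Ref.~\cite{MM2}. The value of $\alpha$ is not needed, and prompt backgrounds cancel on the right. We also find a ratio that measures how often an LSP lepton is accompanied by a second lepton from the same decay, which is characteristic of the coupling. The assumption added to those of Ref.~\cite{MM2} is $e$--$\mu$ universality outside the L-violating vertex.

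Section 2 treats the event selection and the standard model (SM) backgrounds, and section 3 the LSP decays. Section 4 deals with what charges alone can tell us. In section 5 we derive the sum rules and prove their completeness. They are applied to each type of coupling in section 6, and we conclude in section 7.

\section{Standard model backgrounds and event selection}

By a lepton we mean a prompt electron or muon, including one from $\tau$ decay. It has charge $q=\pm1$ and flavour $f=+1$ ($e$) or $f=-1$ ($\mu$). It is \emph{observed} if it passes the lepton selection. Non-prompt leptons and charge misidentification are outside our treatment and must be subtracted separately.

An event is in the channel $(m,n)$ if it has exactly $m$ observed leptons of one sign and $n$ of the other. The $m$ leptons are numbered first, and charge-conjugate channels are added. We write $[\omega]_{mn}$ for the accepted cross-section in this channel with each event weighted by $\omega$, and $\sigma_{mn}=[1]_{mn}$.

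A \emph{lepton line} is a continuous chain of first- or second-generation leptons, neutrinos or their superpartners. We call the line, and a charged lepton on it, \emph{primary} if it ends on an L-violating vertex, and \emph{ordinary} otherwise. An ordinary line ends in a lepton and an antilepton of one generation, either of which may be neutral. If both ends are observed, they have equal flavours and opposite charges. Our first assumption is universality.

\begin{itemize}
\item[(U)] The selection is blind to flavour. Given everything else about an event, including all momenta and charges, the flavours of the ordinary lines are independent, and each is $e$ or $\mu$ with probability $1/2$.
\end{itemize}

This holds in the SM, and in SUSY with degenerate, unmixed sleptons of the first two generations, when $m_e$, $m_\mu$ and the interference between identical leptons on different lines are neglected. The squared amplitude is then the same for every assignment of flavours to the ordinary lines. Neglecting that interference is part of the usual narrow-width treatment of cascades. No spin correlation has to be dropped.

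The cuts may be any function of momenta, isolation, jets and missing energy. The kinematic cuts of Ref.~\cite{MM2} qualify, whereas a same-flavour $Z$ veto does not. Unequal identification efficiencies can be equalised by randomly rejecting leptons of the better-identified flavour.

Leptons of the same sign always lie on different lines. Hence, by (U), the product of the flavours of any non-empty set of same-sign ordinary leptons has mean zero. All the weights in section 6 are sums of flavour products over same-sign sets. The backgrounds $WZ$, $ZZ$, $t\bar tW$, $t\bar tZ$ and so on therefore cancel in the mean, whatever their normalisation. They still add to the statistical variance, which is estimated by $\sum\omega^2$ over events. For the same reason, any universal source of SS$3\ell$ without primaries gives $eee:ee\mu:e\mu\mu:\mu\mu\mu=1:3:3:1$.

\section{L-violating LSP decays: the different cases}

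The L-violating superpotential is
\[
W=\lambda_{ijk}L_iL_j\bar E_k+\lambda'_{ijk}L_iQ_j\bar D_k+\epsilon_iL_iH_2 .
\]
We call a second charged lepton from the same LSP decay the \emph{partner} of a primary.

{\bf\em Case 1:} A $\lambda$-type coupling gives a neutrino and an oppositely charged pair drawn from $e,\mu,\tau$. The partner of a primary is another primary or a lepton from $\tau$ decay.

{\bf\em Case 2:} A $\lambda'$-type coupling gives $\neu\to\ell q\bar q'$ or $\nu q\bar q'$. A primary has no partner unless one of the quarks is a top.

{\bf\em Case 3:} Bilinear terms give $\neu\to W\ell$, $W\tau$, $Z\nu$ or $h\nu$~\cite{MRV}, where we take the bosons to be on shell. A charged primary occurs only in the first mode, and its partner comes from the $W$.

Apart from rare modes such as $h\to4\ell$, all three cases satisfy our second assumption when the couplings are small.

\begin{itemize}
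\item[(D)] A signal event contains two LSPs. L-violating vertices occur only in their decays, and each decay gives at most one observed lepton of each sign.
\end{itemize}

The \emph{type} of an event records the charges and line structure of the observed leptons from the cascade and from each LSP, together with the flavours of the observed primaries. Production rates, branching fractions and cuts affect our observables only through the accepted cross-section of each type. We treat these cross-sections as unknown non-negative numbers, with bounded lepton multiplicity. A background event counts as a type in which neither LSP gives a lepton. The Majorana nature of the LSP enters through a third assumption.

\begin{itemize}
\item[(M)] The accepted cross-section of a type is unchanged when the products of either LSP are charge-conjugated.
\end{itemize}

This is the equal-sign-probability assumption of Ref.~\cite{MM2}. By CPT, and in the absence of absorptive phases, the spin-averaged distributions of conjugate decays of a Majorana fermion coincide (see also Ref.~\cite{MPF}). Thus (M) holds after any charge-blind cuts if the LSP spins are averaged over. It also holds for any spin state if the acceptance does not depend on the orientation of the decay in the LSP rest frame. Polarisation together with orientation-dependent cuts can violate it, and we return to this in section 6.4.

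\section{Charge counting in a general cascade}

In this section only, we work in the idealisation used to derive eq.~(\ref{old}), and we do not need (U). The two LSPs decay independently of each other and of the cascade. Each gives no lepton, one lepton of random sign, or an opposite-sign pair, with probabilities $d_0$, $d_1$, $d_2$.

\subsection{The range of $x$ and $y$}

Let $c_n$ be the cross-section for the cascade to give $n$ leptons, and $c_{ss}\le c_2$ the same-sign part of $c_2$. As in Ref.~\cite{MM2}, suppose that the cascade never gives three leptons of one sign. For $\lambda'$ couplings $d_1=\alpha$ and $d_2=0$. With $r=(1-\alpha)/\alpha>0$, summing over the origins of the leptons gives
\begin{equation}\label{xy}
x=\frac{c_1/4+r\,c_{ss}}{c_1+2rc_2+r^2c_3},\qquad
y=\frac{c_{ss}/4}{c_2+2rc_3+r^2c_4}.
\end{equation}
The formulae of Ref.~\cite{MM2} are the special case $c_1=c_2=c_3=c_4$. In general, \emph{the attainable points fill the interior of the region}
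\begin{equation}\label{region}
0\le y\le\tfrac14,\qquad \min\left(2y,\tfrac14\right)\le x\le\tfrac12,
\end{equation}
\emph{and never leave this region, whatever the value of $\alpha$.}

Indeed, $x$ is a weighted mean of $1/4$ and $x_0=c_{ss}/(2c_2+rc_3)$, and $2y\le x_0\le1/2$. This proves the inequalities. Conversely, put $c_3=0$. The ratio $c_{ss}/c_2$ places $x_0$ anywhere in $(0,1/2]$. Then $c_4$ places $y$ anywhere in $(0,x_0/2]$, and $c_1$ moves $x$ from $x_0$ towards $1/4$ without changing $y$.

As an example, let each of two gluinos give one cascade lepton of random sign with some fixed probability. Then $x=1/4$ and $y=1/8$, whereas eq.~(\ref{old}) with $\alpha=1/2$ and this $y$ requires $x=9/16$.

The other two relations have the same limitation. For $\lambda_{123}$ we have $d_0=0$ and $d_2=B_\tau\simeq0.35$, the leptonic branching fraction of the $\tau$. Then
\[
x=\frac14\,\frac{d_1c_1}{d_1c_1+2d_2c_0},
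\]
which covers $(0,1/4)$ and equals $0.12$ for $c_0=c_1$. In the bilinear case a lepton-free cascade gives $x=y=0$, which is off the line in eq.~(\ref{old}). None of this contradicts the simulated numbers of Ref.~\cite{MM2}, but their agreement with eq.~(\ref{old}) is specific to the spectra and cuts chosen.

\subsection{Relations which hold for every cascade}

Now allow any cascade. Define $Q_n^{(k)}$ by weighting each $n$-lepton event with the sum of all products of $k$ of its charges. Thus $Q_3^{(2)}=(4x-1)\sigma_{3\ell}$ and $Q_4^{(2)}=6\ssf-2\sigma_{22}$. Independence of the decays gives
\begin{equation}\label{fact}
\int d\sigma\prod_{\rm leptons}(z+q\zeta)=\sum_{n,k}Q_n^{(k)}z^{n-k}\zeta^k
=C(z,\zeta)\left[d_0+d_1z+d_2(z^2-\zeta^2)\right]^2,
\end{equation}
where the polynomial $C$ describes the cascade.

If $d_2=0$, the coefficient of $\zeta^2$ has a double zero at $z=-r$. Its derivative vanishes there, so
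\begin{equation}\label{q1}
(4x-1)\sigma_{3\ell}=2rQ_4^{(2)}-3r^2Q_5^{(2)}+4r^3Q_6^{(2)}-\cdots .
\end{equation}
If $d_2>0$, put $r_0=d_0/d_2$, $r_1=d_1/d_2$ and $h=r_0+r_1z+z^2$. The part of eq.~(\ref{fact}) even in $\zeta$ is divisible by $(\zeta^2-h)^2$. Differentiating it with respect to $\zeta^2$ at $\zeta^2=h$ gives $\sum_{k\ge1}\sum_n k\,h^{k-1}Q_n^{(2k)}z^{n-2k}=0$. The coefficient of $z$ is
\begin{equation}\label{q2}
(1-4x)\sigma_{3\ell}=\sum_{k\ge2}k\,r_0^{k-2}\left[(k-1)r_1Q_{2k}^{(2k)}+r_0Q_{2k+1}^{(2k)}\right].
\end{equation}
For $\lambda_{123}$, where $r_0=0$, only one term remains:
\begin{equation}\label{q3}
(1-4x)\sigma_{3\ell}=\frac{2(1-B_\tau)}{B_\tau}\left(\ssf-\sigma_{31}+\sigma_{22}\right).
\end{equation}
Equations~(\ref{q1})--(\ref{q3}) replace eq.~(\ref{old}) within its own idealisation. Realistic cuts correlate the LSP decays with the cascade and spoil eq.~(\ref{fact}). We now turn to relations which do not use that factorisation.

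\section{Exact patterns in charge and flavour}

For the accepted events, signal and background together, define
\begin{equation}\label{G}
G=\int d\sigma\prod_{q=+1}(u+f\xi)\prod_{q=-1}(v+f\eta)
=\sum K^{st}_{mn}\,\xi^s\eta^tu^mv^n .
\end{equation}
The coefficient $K^{st}_{mn}$ is measured in events with $s+m$ positive and $t+n$ negative leptons. One multiplies the flavours of $s$ positive and $t$ negative leptons, and sums over all such choices. Since $u\pm\xi$ and $v\pm\eta$ are independent variables, knowing all the $K$'s is equivalent to knowing every rate resolved in charge and flavour.

\subsection{The sum rules}

We shall show that, \emph{for any cascade and any mixture of L-violating couplings, {\rm(U)} and {\rm(D)} imply}
\begin{equation}\label{I}
K^{st}_{mn}=0\qquad\text{for }|s-t|\ge3 .
\end{equation}
\emph{If {\rm(M)} also holds, then for all $s,t,N$}
\begin{equation}\label{II}
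\sum_{m+n=N}\left(K^{st}_{mn}-K^{ts}_{mn}\right)=0 .
\end{equation}
\emph{If, in addition, no observed primary has an observed partner, then}
\begin{equation}\label{III}
K^{st}_{mn}=K^{ts}_{mn}.
\end{equation}

To see this, fix a type and average over the ordinary flavours using (U). An ordinary line with one observed end gives $u$ or $v$. One with both ends observed gives $X=uv+\xi\eta$. Hence
\begin{equation}\label{types}
G=\sum_{\rm types}\sigma_{\rm type}\;u^kv^lX^p\,F_1F_2 ,
\end{equation}
where $u^kv^lX^p$ comes from the cascade. By (D), each LSP factor $F$ is one of those in Table~\ref{tab:F}. No independence between the cascade and the decays is assumed, because $\sigma_{\rm type}$ is arbitrary.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Observed leptons & $F$ & $\bar F$\\
\hline
none & $1$ & $1$\\
one & $u+a\xi$ \ or \ $v+a\eta$ & $\frac12(u+v)+\frac a2(\xi+\eta)$\\
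two, on one ordinary line & $X$ & $X$\\
two, on different lines & $(u+a\xi)(v+b\eta)$ & $uv+ab\,\xi\eta+\frac{a+b}2(\xi v+\eta u)$\\
\hline
\end{tabular}
\caption{The factor $F$ from one LSP decay, and its average $\bar F$ with the conjugate decay. The numbers $a,b$ equal $f$ for a primary and $0$ for an ordinary lepton.}
\label{tab:F}
\end{table}

Give $\xi$ the grade $+1$, $\eta$ the grade $-1$, and $u,v$ the grade $0$. The cascade factor has grade $0$, and every term of $F$ has grade $0$ or $\pm1$. So $G$ contains only grades between $-2$ and $2$, which is eq.~(\ref{I}). The same count shows that terms with $s\ne t$ require an observed primary, and that terms with $|s-t|=2$ require two of the same sign.

Conjugating one decay exchanges $u\leftrightarrow v$ and $\xi\leftrightarrow\eta$ in its factor. Under (M) we may therefore replace $F_1F_2$ by $\bar F_1\bar F_2$ in eq.~(\ref{types}). Now exchange $\xi\leftrightarrow\eta$ alone. The only ingredient of $G$ which changes is $\xi v+\eta u$. It is invariant at $u=v$, which gives eq.~(\ref{II}). It occurs only when a primary is observed with its partner, which gives eq.~(\ref{III}).

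In the same-sign channels, eq.~(\ref{I}) reads
\begin{equation}\label{ss}
\begin{aligned}
\sigma(eee)+\sigma(e\mu\mu)&=\sigma(ee\mu)+\sigma(\mu\mu\mu),\\
\sigma(eeee)+\sigma(ee\mu\mu)+\sigma(\mu\mu\mu\mu)&=\sigma(eee\mu)+\sigma(e\mu\mu\mu),\\
2\sigma(eeee)+\sigma(e\mu\mu\mu)&=\sigma(eee\mu)+2\sigma(\mu\mu\mu\mu).
\end{aligned}
\end{equation}
These hold for each overall sign and in every flavour-blind kinematic bin, with all spin correlations included.

\subsection{There are no further relations}

\emph{In each of the three settings above, every linear or polynomial identity among the rates that holds for all admissible $\sigma_{\rm type}$ follows from the sum rules stated for that setting.}

We prove this by showing that the admissible $G$ span all solutions of the sum rules. The monomials $u^kv^lX^p$ span the polynomial ring $\cR=\mathbb R[u,v,\xi\eta]$. The span $V$ of the admissible $G$ is therefore closed under multiplication by $\cR$. Any solution of eq.~(\ref{I}) has the unique form
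\begin{equation}\label{general}
g_0+\sum_{j=1,2}\left(g_j\xi^j+g_{-j}\eta^j\right),\qquad g_j\in\cR .
\end{equation}

Without (M), products of two of the factors $1$, $u+\xi$ and $v+\eta$ put $1,\xi,\eta,\xi^2,\eta^2$ in $V$. Thus $V$ contains every polynomial~(\ref{general}).

With (M) and no partners, eq.~(\ref{III}) says $g_j=g_{-j}$. Products of the factors $1$ and $u+v+\xi+\eta$ put $1$, $\xi+\eta$ and $\xi^2+\eta^2=(\xi+\eta)^2-2\xi\eta$ in $V$. These generate all the solutions.

With (M) and partners, $V$ also contains $\xi v+\eta u$ and
\[
\xi^2v+\eta^2u=(\xi+\eta)(\xi v+\eta u)-\xi\eta(u+v).
\]
Equation~(\ref{II}) says that $g_j-g_{-j}$ vanishes at $u=v$, so $g_j-g_{-j}=(v-u)b_j$ with $b_j\in\cR$. Then
\[
g_j\xi^j+g_{-j}\eta^j=(g_j-vb_j)(\xi^j+\eta^j)+b_j(\xi^jv+\eta^ju)\in V .
\]

This settles the linear identities. Each type contributes a homogeneous polynomial whose degree is its lepton multiplicity, so the argument applies separately at each multiplicity. Up to any fixed multiplicity the admissible $G$ form a convex cone, which has non-empty interior in its span. A polynomial identity valid on the cone is thus valid on the whole span, and imposes nothing new.

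The first of the three arguments used only decays allowed by a single $\lambda'$ coupling. Consequently, no cascade-independent equality among these rates can separate $\lambda'$ from the other couplings without an input such as (M).

\subsection{A ratio that identifies the coupling}

The amount by which eq.~(\ref{III}) fails is itself a useful observable. Define the electron-minus-muon excesses
\begin{equation}
A_{30}=[f_1+f_2+f_3]_{30},\quad A_{40}=[f_1+f_2+f_3+f_4]_{40},\quad A_{31}=[f_4]_{31}.
\end{equation}
In $A_{31}$ only the lepton of odd sign is weighted. All three channels contain at least three same-sign leptons. The $(3,1)$ channel has been advocated before as a signal of L violation~\cite{FPS}.

For an observed primary, call the observed leptons that do not come from its own LSP the \emph{rest} of the event. Let $P_n$ and $N_n$ be the accepted rates of primaries with and without an observed partner, when the rest consists of exactly $n$ leptons, all of one sign. Each primary is counted with the weight $f$. Then, \emph{under {\rm(U)}, {\rm(D)} and {\rm(M)}, for any cascade and whenever the denominator is non-zero,}
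\begin{equation}\label{beta}
\boxed{\ \beta\equiv\frac{A_{31}-A_{40}}{A_{30}+A_{31}-A_{40}}=\frac{P_2}{N_2+P_2}\ }
\end{equation}
Thus $\beta$ is the flavour-weighted fraction of such primaries which are seen with a partner. It is measured without deciding which lepton came from which decay.

For the derivation, attach a superscript $=$ or $\ne$ according to whether the primary has the sign of the rest. Ordinary leptons cancel in the $A$'s by (U). A primary in a same-sign event has no observed partner, by (D). If the odd lepton of a $(3,1)$ event is a primary, then either it has no observed partner, or its partner is one of the other three leptons. Therefore
\begin{equation}\label{decomp}
A_{30}=N_2^{=},\qquad A_{40}=N_3^{=},\qquad A_{31}=N_3^{\ne}+P_2^{\ne}.
\end{equation}
Conjugating the parent LSP reverses the sign of the primary and leaves the rest alone. So (M) gives $N_n^{=}=N_n^{\ne}=N_n/2$ and $P_2^{\ne}=P_2/2$. It follows that $A_{30}=N_2/2$ and $A_{31}-A_{40}=P_2/2$, which is eq.~(\ref{beta}).

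\section{Predictions for the different couplings}

Equation~(\ref{beta}) holds after cuts, although a non-zero value of $\beta$ naturally depends on how often the partner is detected. If each lepton is observed independently with probability $\varepsilon$ and there is no further cut, then
\begin{equation}\label{eB}
\beta=\varepsilon B ,
\end{equation}
where $B$ is the flavour-weighted fraction of primaries produced with a partner. To obtain this, note that the rate for the rest of the event and the efficiency for the primary are common factors of $P_2$ and $N_2$. The values of $B$ are derived below and collected in Table~\ref{tab:B}.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}
\hline
Coupling & $B$\\
\hline
$\lambda_{121},\ \lambda_{122}$ & $1$\\
$\lambda_{131},\ \lambda_{232}$ & $[2\gamma+(1-\gamma)B_\tau]/(1+\gamma)$\\
$\lambda_{132},\ \lambda_{231},\ \lambda_{133},\ \lambda_{233}$ & $B_\tau\simeq0.35$\\
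bilinear, or $\lambda'_{i3k}$ ($i\le2$) with the top mode open & $B_W\simeq0.25$\\
$\lambda'_{ijk}$ ($i,j\le2$) & $0$\\
\hline
\end{tabular}
\caption{The value of $\beta$ at full lepton efficiency, for any cascade. Here $\gamma$ is the LSP branching fraction into $ee\nu$ or $\mu\mu\nu$. The last entry also holds after cuts.}
\label{tab:B}
\end{table}

\subsection{Neutralino LSP with $\lambda$-type couplings}

For $\lambda_{121}$ and $\lambda_{122}$ every decay gives two light leptons, so $B=1$. For $\lambda_{133}$ and $\lambda_{233}$ a charged primary always comes with a $\tau$, so $B=B_\tau$. The coupling $\lambda_{132}$ gives $e\mu\nu$ and $\mu\tau\nu$. The two primaries of the first mode have opposite weights and cancel, leaving $B=B_\tau$. The same is true of $\lambda_{231}$.

The coupling $\lambda_{131}$ gives $ee\nu$ with probability $\gamma$ and $e\tau\nu$ otherwise. There are $1+\gamma$ charged primaries per decay, of which $2\gamma+(1-\gamma)B_\tau$ have a partner. The resulting $B$ lies between $B_\tau$ and $1$, and is $0.78$ for $\gamma=1/2$. The coupling $\lambda_{232}$ is analogous.

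The ninth coupling, $\lambda_{123}$, gives electrons and muons equally, so the $A$'s vanish. It obeys eqs.~(\ref{I}) and~(\ref{II}), but to identify it one must use eq.~(\ref{q2}) or~(\ref{q3}), with their stronger assumptions.

\subsection{Neutralino LSP with $\lambda'$-type couplings}

Without top quarks there are no partners. Equation~(\ref{III}) then holds for any mixture of couplings, and in particular $A_{31}=A_{40}$ after cuts.

More can be said when the coupling has a definite direction in lepton flavour, $\lambda'_{ijk}=w_i\,\rho_{jk}$ with $w_3=0$. This includes any single coupling with $i\le2$. By slepton degeneracy each primary then has mean flavour
\[
a=\frac{|w_1|^2-|w_2|^2}{|w_1|^2+|w_2|^2},
\]
independently of everything else. We assume $a\ne0$. Equation~(\ref{types}) becomes
\begin{equation}\label{unfold}
G=\sum_{j=0}^2\sum_{k,l,p}\sigma_{klpj}\,u^kv^lX^pY^j,\qquad Y=\tfrac12(u+v)+\tfrac a2(\xi+\eta),
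\end{equation}
where $j$ counts the observed primaries. The four polynomials $u,v,X,Y$ generate $\mathbb R[u,v,\xi\eta,\xi+\eta]$ and are algebraically independent. Every solution of eqs.~(\ref{I}) and~(\ref{III}) thus has exactly one expansion~(\ref{unfold}). For given $a$, \emph{the data determine every $\sigma_{klpj}$, and are compatible with this case if and only if the two sum rules hold and all $\sigma_{klpj}\ge0$.} In this way the lepton content of the accepted cascades is measured as well.

Now suppose, as in Ref.~\cite{MM2}, that the cascade never gives three leptons of one sign. A signal SS$3\ell$ event then has one or two primaries. Call the corresponding rates $\sigma_{(1)}$ and $\sigma_{(2)}$, and put $S=[f_1f_2+f_1f_3+f_2f_3]_{30}$. A signal SS$4\ell$ event has exactly two primaries. With $\sst$ and $\ssf$ denoting signal rates, we have
\begin{equation}\label{moments}
\begin{gathered}
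\sst=\sigma_{(1)}+\sigma_{(2)},\qquad A_{30}=a\left(\sigma_{(1)}+2\sigma_{(2)}\right),\qquad S=a^2\sigma_{(2)},\\
\Big[\sum_{i<j}f_if_j\Big]_{40}=a^2\ssf .
\end{gathered}
\end{equation}
Eliminating $\sigma_{(1)}$ and $\sigma_{(2)}$ gives
\begin{equation}\label{quad}
\sst\,a^2-A_{30}\,a+S=0 .
\end{equation}
The second root of this quadratic is $a\,\sigma_{(2)}/\sst$, so $a$ is the root of larger modulus. The SS$3\ell$ sample alone therefore measures $|w_1/w_2|$. This step does not use (M).

Next take the cases $K^{10}_{20}=K^{01}_{20}$, $K^{20}_{10}=K^{02}_{10}$ and $K^{20}_{20}=K^{02}_{20}$ of eq.~(\ref{III}), and add their charge conjugates. They state that
\begin{equation}\label{cross}
A_{30}=[f_3]_{21},\qquad S=[f_1f_2]_{21},\qquad \Big[\sum_{i<j}f_if_j\Big]_{40}=[f_1f_2+f_3f_4]_{22}.
\end{equation}
Together with eqs.~(\ref{moments}) and~(\ref{quad}), these give
\begin{equation}\label{predict}
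\boxed{\ \sst=\frac{[f_3]_{21}}{a}-\frac{[f_1f_2]_{21}}{a^2},\qquad
\ssf=\frac{[f_1f_2+f_3f_4]_{22}}{a^2}\ }
\end{equation}
For $a=1$ the first formula is eq.~(\ref{headline}), and the second is
\[
\ssf=2\left[\sigma(e^+e^+e^-e^-)+\sigma(\mu^+\mu^+\mu^-\mu^-)+\sigma(e^\pm e^\pm\mu^\mp\mu^\mp)-\sigma(e^+\mu^+e^-\mu^-)\right].
\]
For $a=-1$ one exchanges $e$ and $\mu$. The numerators of $x$ and $y$ are thus predicted separately, each from events of its own multiplicity.

These observables also test the Majorana character. A Dirac LSP that is produced with its antiparticle, and decays to primaries of one sign only, never gives two same-sign primaries. By section 5.1, both $S$ and $[f_1f_2]_{21}$ would then vanish, for any polarisation and cuts. For a Majorana LSP both equal $a^2\sigma_{(2)}$.

The couplings $\lambda'_{3jk}$ give no primaries, so the flavour weights do not see them. Without top quarks they obey eq.~(\ref{q1}), with $\alpha$ replaced by $\alpha B_\tau$.

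\subsection{Neutralino LSP with bilinear couplings}

The charged primaries come only from $\neu\to W^\pm\ell^\mp$. Provided the $We$ and $W\mu$ widths differ,
\begin{equation}
B=B_W={\rm BR}(W\to e\nu)+{\rm BR}(W\to\mu\nu)+B_\tau\,{\rm BR}(W\to\tau\nu)\simeq0.25,
\end{equation}
using the measured branching fractions~\cite{PDG}. The modes $W\tau$, $Z\nu$ and $h\nu$ affect only the overall rate and the rest of the event, and so cancel. The prediction is therefore independent of the LSP branching fractions, which had to be fixed in Ref.~\cite{MM2}. The same value applies to $\lambda'_{i3k}$, where the $W$ comes from a top quark. Separating these two cases requires jet information.

The efficiency need not be constant here. Suppose only that the selection of the event, the primary and the rest does not depend on how the $W$ decays. Equation~(\ref{beta}) then gives $\beta=\bar\varepsilon B_W\le B_W$, where $\bar\varepsilon$ is the mean probability of observing the partner. Under this condition, $\beta>B_W$ excludes both a bilinear and a single $\lambda'$ origin. Telling $\bar\varepsilon B_W$ from a small value of $\bar\varepsilon B_\tau$ does require knowledge of the efficiency.

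\subsection{Departures from the assumptions}

Suppose that universality is imperfect, so that an observed ordinary lepton has mean flavour at most $\delta$ in modulus. Ordinary leptons then shift $A_{30}$, $A_{40}$ and $A_{31}$ by at most $3\delta\sigma_{30}$, $4\delta\sigma_{40}$ and $\delta\sigma_{31}$.

Suppose instead that (M) fails, for example through LSP polarisation, and that conjugating one decay changes any $\sigma_{\rm type}$ by at most a factor $\kappa\ge1$. Equations~(\ref{I}), (\ref{ss}), (\ref{decomp}), (\ref{moments}) and~(\ref{quad}) are unaffected. Let all primaries be electrons (for muons, reverse the sign of $f$). Each term of eq.~(\ref{decomp}) is then a sum of non-negative rates, so $N_n^{=}/\kappa\le N_n^{\ne}\le\kappa N_n^{=}$. Hence the odds for seeing a partner satisfy
\begin{equation}
\frac{A_{31}-\kappa A_{40}}{\kappa A_{30}}\ \le\ \frac{P_2^{\ne}}{N_2^{\ne}}\ \le\ \frac{\kappa A_{31}-A_{40}}{A_{30}} .
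\end{equation}

In the setting of eq.~(\ref{predict}) with $a=1$, we have $P_2^{\ne}=0$, $A_{40}=2\ssf$ and $A_{30}\ge\sst$. A spurious value of $\beta$ therefore obeys
\begin{equation}
\left|\frac{\beta}{1-\beta}\right|=\frac{|A_{31}-A_{40}|}{A_{30}}\le2(\kappa-1)\,\frac{\ssf}{\sst}.
\end{equation}
It is suppressed both by $\kappa-1$ and by the ratio of the SS$4\ell$ and SS$3\ell$ rates. The first equality in eq.~(\ref{cross}) conjugates one decay and the other two conjugate both, so they hold within factors $\kappa$, $\kappa^2$ and $\kappa^2$. Since $A_{30}\le2\sst$ and $S\le\sst$, the relative errors of the two formulae~(\ref{predict}) are at most $(\kappa-1)(\kappa+3)$ and $\kappa^2-1$. The values of $\delta$ and $\kappa$ depend on the spectrum and the detector, and we have not evaluated them.

\section{Summary and conclusion}

We have determined which relations among multilepton rates are independent of the SUSY cascade. The fractions $x$ and $y$ alone do not provide the relations~(\ref{old}). For $\lambda'$ couplings they fill the region~(\ref{region}). With charges only and factorised decays, the correct statements are eqs.~(\ref{q1})--(\ref{q3}).

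For an $e$--$\mu$ universal cascade, flavour information removes the need for factorisation. The sum rules~(\ref{I})--(\ref{III}) hold at each multiplicity, after cuts and with prompt backgrounds included, and no other identity is valid in the same generality. They predict the SS$3\ell$ and SS$4\ell$ rates from mixed-sign events for $\lambda'$ couplings, and they test whether the LSP is self-conjugate. The ratio $\beta$ sorts eight of the nine $\lambda$ couplings, the $\lambda'$ couplings that yield an electron or muon directly, and the bilinear case into the classes of Table~\ref{tab:B}.

These are statements about expected rates under assumptions (U), (D) and, where indicated, (M). The luminosity needed to apply them depends on the signal cross-section and on the control of non-prompt leptons, and would have to be established by a detector-level study.

\end{document}
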